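\documentclass{article}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Hom}{Hom}
\begin{document}

\title{Galois extensions whose subfields are generated by elements of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Checcoli proved that an abelian extension of the rationals has uniformly bounded local degrees if and only if all its finite subextensions are generated by elements of bounded degree, and that this fails for general Galois extensions. We determine all the Galois extensions with the second property: over any base field, they are those which are abelian of finite exponent over a finite subextension. If $d$ bounds the degrees of the generators, this subextension can be taken of degree at most $e^{(1+o(1))d}$, and radical extensions of $\Q$ show that this estimate is best possible. For large $d$ we also find the largest local degree that such an extension of $\Q$ can have: it is exactly $\lcm(1,\ldots,d)^2$. As a consequence of the classification, all these extensions of a number field have the Northcott property.
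\end{abstract}

\section*{Introduction}

This paper concerns three finiteness properties of an infinite Galois extension $K$ of the rationals:
\begin{enumerate}[(a)]
\item $K$ has uniformly bounded local degrees, that is, $[K_v:\Q_p]$ is bounded independently of the prime $p$ and of the place $v$ above it;
\item for some $d$, the field $K$ lies in the compositum $\Q^{(d)}$ of all number fields of degree at most $d$;
\item for some $d$, each finite subextension of $K$ is generated by elements of degree at most $d$.
\end{enumerate}

They originate in the work of Bombieri and Zannier \cite{BZ} on the Northcott property, the finiteness of the sets of elements of bounded Weil height. Checcoli and Zannier \cite{CZ} showed that (a) does not imply (b). The main theorem of Checcoli's paper \cite{Che} states that (a) holds exactly when $\Gal(K/\Q)$ has finite exponent, that the three properties coincide for abelian extensions, and that in general both implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) are strict.

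That theorem does not say which nonabelian extensions have property (c). The property was taken up by Gal and Grizzard \cite{GG}, who called such extensions \emph{bounded} and proved that the compositum of all extensions of degree $d$ of a number field is bounded only for $d\le 2$. Like Checcoli's counterexample, which uses extraspecial groups, their proof rests on a particular family of groups. To our knowledge no general criterion has been given.

We shall say that an algebraic extension $K/k$ is \emph{$d$-bounded} if each of its finite subextensions is generated over $k$ by elements of degree at most $d$ over $k$, and \emph{bounded} if it is $d$-bounded for some $d$. Our first result says that, up to a finite extension, the abelian case of Checcoli's theorem accounts for all bounded Galois extensions.

\begin{mainthm}\label{main}
Let $k$ be a number field and $K/k$ a Galois extension. The following conditions are equivalent:
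\begin{enumerate}[(1)]
\item $K/k$ is bounded;
\item there is a finite subextension $F/k$ such that $K/F$ is abelian of finite exponent;
\item $K$ has uniformly bounded local degrees, and the irreducible continuous complex representations of $\Gal(K/k)$ have bounded dimension;
\item $K$ is spanned, as a vector space over $k$, by elements of bounded degree.
\end{enumerate}
Conditions (1) and (2) are equivalent over an arbitrary field $k$.
\end{mainthm}

It follows that every bounded Galois extension of a number field has the Northcott property. It also follows that the compositum of an infinite linearly disjoint family of nonabelian Galois extensions is never bounded, which recovers the failure of (b) $\Rightarrow$ (c) and the theorem of Gal and Grizzard just quoted; see Corollary \ref{cor}.

Our second result gives sharp quantitative forms of the implication (1) $\Rightarrow$ (2) and of Checcoli's implication (c) $\Rightarrow$ (a). Throughout the paper $d\ge 2$ is an integer, implied constants are absolute, and
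$$\Lambda(d)=\lcm(1,2,\ldots,d)=e^{(1+o(1))d}.$$

\begin{mainthm}\label{sharp}
The following bounds hold.
\begin{enumerate}[(i)]
\item A $d$-bounded Galois extension $K$ of any field $k$ contains a finite Galois extension $F/k$ such that $K/F$ is abelian of exponent dividing $\Lambda(d)$ and
$$\log [F:k]\le d+O(d/\log d).$$
\item If $d\ge 10^6$, all local degrees of a $d$-bounded Galois extension of $\Q$ are at most $\Lambda(d)^2$.
\end{enumerate}
They are best possible, in the following sense.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item For every large $d$ there is an infinite $d$-bounded Galois extension $K/\Q$ such that every number field $F\subset K$ with $K/F$ abelian satisfies
$$\log [F:\Q]\ge d-O(d\log\log d/\log d).$$
\item For every $d$ there is an infinite $d$-bounded Galois extension of $\Q$ whose local degree equals $\Lambda(d)^2$ at each prime $p\equiv 1 \pmod{\Lambda(d)}$.
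\end{enumerate}
\end{mainthm}

For comparison, the proof of (c) $\Rightarrow$ (a) in \cite{BZ, Che} proceeds by counting all extensions of $\Q_p$ of degree at most $d$, and yields a bound doubly exponential in $d$. Some restriction on $d$ is needed in (ii), since the $2$-bounded field $\Q^{(2)}$ has local degree $8$ at the prime $2$. We do not know whether (ii) holds for every $d\ge3$.

The paper is organized as follows.

In Section \ref{sec:bounded} we restate boundedness as a property of finite groups and prove the easy implication (2) $\Rightarrow$ (1).

Section \ref{sec:groups} contains the group-theoretical core of the paper: a finite group in which every subgroup is an intersection of subgroups of index at most $d$ has a normal abelian subgroup of bounded index.

In Section \ref{sec:main} we prove Theorem \ref{main} and parts (i) and (ii) of Theorem \ref{sharp}. For (ii) we combine the results of Section \ref{sec:groups} with local Galois cohomology.

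In Section \ref{sec:examples} we construct the fields of parts (iii) and (iv), and we show that the classification does not extend to non-Galois extensions.

\section{Bounded extensions}\label{sec:bounded}

In this section we pass from fields to groups and collect the elementary facts used later.

\subsection{Translation into group theory}

\begin{definition}
A finite group $G$ is \emph{$d$-bounded} if every subgroup of $G$ is an intersection of subgroups of index at most $d$ in $G$.
\end{definition}

By the Galois correspondence and the primitive element theorem, a Galois extension $K/k$ is $d$-bounded if and only if $\Gal(E/k)$ is $d$-bounded for every finite Galois subextension $E/k$. A finite abelian group of exponent dividing $\Lambda(d)$ is $d$-bounded, since each of its quotients is a product of cyclic groups of order at most $d$.

\begin{lemma}\label{basic}
Let $G$ be a finite $d$-bounded group. Then its subgroups and quotients are $d$-bounded, its maximal subgroups have index at most $d$, and its exponent divides $\Lambda(d)$.
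\end{lemma}

\begin{proof}
If $H\le S\le G$ and $H=\bigcap U_i$ with $[G:U_i]\le d$, then $H=\bigcap(U_i\cap S)$ and $[S:U_i\cap S]\le d$. The assertions on quotients and maximal subgroups follow from the definition. In a cyclic group of prime power order $s>1$, the trivial subgroup is not an intersection of nontrivial subgroups. Hence $s\le d$ whenever $G$ contains such a group.
\end{proof}

The next lemma is our basic tool. The mechanism behind it is already visible in the example used by Gal and Grizzard \cite[\S 5]{GG}, a hyperplane with many conjugates in a product of dihedral and cyclic groups.

\begin{lemma}\label{orbit}
Let $G$ be a finite $d$-bounded group, $A$ a normal abelian subgroup, and $B$ a subgroup of $A$ such that $A/B$ is cyclic of prime power order $s>1$. Then there is a subgroup $U$ of $G$ with
$$U\cap A=B,\qquad [G:AU]\le d/s.$$
The subgroup $AU$ normalizes $B$. In particular $B$ has at most $d/s$ conjugates in $G$.
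\end{lemma}

\begin{proof}
Choose $a\in A$ whose class generates the unique minimal subgroup of $A/B$. There is a subgroup $U$ of index at most $d$ which contains $B$ and not $a$. Then $U\cap A=B$, so $[AU:U]=s$, and both $U$ and $A$ normalize $B$.
\end{proof}

\subsection{Groups with a large abelian subgroup}

\begin{proposition}\label{easy}
Let $G$ be a finite group with a normal abelian subgroup $A$ of index at most $n$ and exponent dividing $b$. Then $G$ is $nb^n$-bounded.
\end{proposition}

\begin{proof}
Given $H\le G$ and $g\notin H$, we look for a subgroup of index at most $nb^n$ containing $H$ and not $g$. If $g\notin HA$ we take $HA$.

Otherwise $g\in Ha$ for some $a\in A\setminus H$. Let $\lambda$ be a character of $A$ which is trivial on $H\cap A$ and not on $a$, and let $B$ be the intersection of the $H$-conjugates of $\ker\lambda$. There are at most $n$ of them, so $[A:B]\le b^n$. The group $B$ is normalized by $H$ and contains $H\cap A$, whence $HB\cap A=B$. Thus $a\notin HB$ and $g\notin HB$, while $[G:HB]=[G:HA][A:B]\le nb^n$.
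\end{proof}

\section{Bounded groups}\label{sec:groups}

The aim of this section is the following converse to Proposition \ref{easy}.

\begin{theorem}\label{groups}
There is an absolute constant $c$ such that every finite $d$-bounded group $G$ has a normal abelian subgroup of index at most
$$\exp\big(c(\log d)^3\big)\prod_{p\,\mid\,|G|}(p-1)(d/p)^{12},$$
the product being over the primes dividing $|G|$.
\end{theorem}

It matters that the factor $p-1$ occurs only to the first power: this is what produces the sharp constant in Theorem \ref{sharp}(i). We treat in turn $p$-groups, solvable groups and groups with trivial solvable radical.

\subsection{Groups of prime power order}

We shall use two classical results. By a theorem of Isaacs and Passman, a finite nilpotent group whose irreducible complex characters have degree at most $b$ has an abelian subgroup of index at most $b^4$ (see \cite[Thm.~12.26]{IsC}). By a theorem of Chermak and Delgado, a finite group with an abelian subgroup of index $n$ has a characteristic abelian subgroup of index at most $n^2$ (see \cite[Thm.~1.41]{IsF}).

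\begin{proposition}\label{pgroups}
A nontrivial finite $d$-bounded $p$-group $P$ has a characteristic abelian subgroup of index at most $(d/p)^8$.
\end{proposition}

\begin{proof}
We have $p\le d$. By the results just recalled, it suffices to show that every nontrivial irreducible complex representation $V$ of $P$ has dimension at most $d/p$.

We use a standard device from the representation theory of $p$-groups. Let $H$ be maximal among the subgroups of $P$ with $V^H\ne0$. Then $H\neq P$, so $N_P(H)/H$ is nontrivial. This group acts on $V^H$, and by maximality none of its nontrivial elements fixes a nonzero vector. It therefore contains no copy of $(\Z/p\Z)^2$, as one sees by looking at a common eigenvector. Consequently a central subgroup $H_1/H$ of order $p$ is its only subgroup of order $p$.

If $U$ is a subgroup of $P$ properly containing $H$, then $N_U(H)\ne H$, so $U$ contains $H_1$. Thus $H$ is not an intersection of strictly larger subgroups, and $[P:H]\le d$. Finally, $H_1$ has an eigenvector in $V^H$. The line it spans has at most $[P:H_1]\le d/p$ translates under $P$, and these span $V$.
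\end{proof}

\subsection{Solvable groups}

Seress \cite{Ser} proved that a finite solvable primitive permutation group has a base of at most four points. Applied to affine groups, this says that a solvable irreducible subgroup of $\mathrm{GL}_n(\F_p)$ admits three vectors with trivial common stabilizer.

\begin{lemma}\label{lines}
Let $H$ be a finite solvable group and $V$ a finite, faithful, completely reducible $\F_p[H]$-module. If all orbits of $H$ on the lines of $V$ have size at most $m$, where $m\ge 1$, then $|H|\le(p-1)m^4$.
\end{lemma}

\begin{proof}
Write $V$ as a direct sum of irreducible modules and apply Seress's theorem to the image of $H$ on each of them. Adding up the resulting triples, we obtain three vectors of $V$ with trivial common stabilizer in $H$. We may assume that they are not all zero. Let $w_1,\ldots,w_r$, with $r\le3$, be a basis of their span $W$. The subgroup stabilizing each of the lines spanned by $w_1,\ldots,w_r$ and by $w_1+\cdots+w_r$ has index at most $m^4$. It acts on $W$ faithfully and by scalars, so its order is at most $p-1$.
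\end{proof}

\begin{proposition}\label{solvable}
Let $R$ be a finite solvable $d$-bounded group, and let $\varpi$ be the set of primes dividing the order of its Fitting subgroup $\Fit(R)$. Then $R$ has a characteristic abelian subgroup $A\le\Fit(R)$ with
$$[R:A]\le\prod_{p\in\varpi}(p-1)(d/p)^{12}.$$
\end{proposition}

\begin{proof}
Let $\Phi(R)$ be the Frattini subgroup. By Gasch\"utz's theorem (see \cite[Ch.~A, Thm.~10.6]{DH}), the group $\Fit(R)/\Phi(R)$ is a direct sum $\bigoplus_{p\in\varpi}V_p$ of completely reducible $\F_p[R]$-modules, and $R/\Fit(R)$ acts faithfully on it. Thus $R/\Fit(R)$ embeds in $\prod_p H_p$, where $H_p$ is the image of $R$ in $\mathrm{GL}(V_p)$.

By Lemma \ref{orbit}, applied to $R/\Phi(R)$, each hyperplane of $V_p$ has at most $d/p$ conjugates. Hyperplanes of $V_p$ correspond to lines of the dual module, which is again faithful and completely reducible for $H_p$. Lemma \ref{lines} now gives
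$$[R:\Fit(R)]\le\prod_{p\in\varpi}(p-1)(d/p)^4.$$
We take for $A$ the product of the subgroups which Proposition \ref{pgroups} provides in the Sylow subgroups of $\Fit(R)$.
\end{proof}

\subsection{Groups with trivial solvable radical}

\begin{lemma}\label{products}
Let $T_1,\ldots,T_t$ be finite groups, none of which has a normal $2$-complement. If $T_1\times\cdots\times T_t$ is $d$-bounded, then $3^t\le d$.
\end{lemma}

\begin{proof}
We may assume $t\ge1$. By Frobenius's normal complement theorem, $T_i$ has a $2$-subgroup $Q_i$ and an element $x_i$ of odd order which normalizes $Q_i$ without centralizing it. The action being coprime, $x_i$ acts nontrivially on the $\F_2$-vector space $V_i=Q_i/\Phi(Q_i)$. Choose a linear form $\lambda_i$ on $V_i$ not fixed by $x_i$. Its orbit under $\langle x_i\rangle$ has odd size, hence size at least $3$.

The group $\prod_i Q_i\langle x_i\rangle/\Phi(Q_i)$ is $d$-bounded and has $V=\bigoplus_iV_i$ as a normal subgroup. The orbit of the form $\lambda_1+\cdots+\lambda_t$ on $V$ has size at least $3^t$. Over $\F_2$ distinct linear forms have distinct kernels, so Lemma \ref{orbit} gives $3^t\le d/2$.
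\end{proof}

We recall a theorem of Mar\'oti \cite[Thm.~1.1]{Mar}. A primitive permutation group $P$ of degree $n$ has order at most $n^{1+\log_2n}$, unless it is one of four Mathieu groups, or $A_m^r\le P\le S_m\wr S_r$ with $n=\binom mj^r$ for some $m$, $j$, $r$.

\begin{proposition}\label{semisimple}
If $G$ is a finite $d$-bounded group with no nontrivial solvable normal subgroup, then $\log|G|=O((\log d)^3)$.
\end{proposition}

\begin{proof}
The minimal normal subgroups $N_1,\ldots,N_t$ of $G$ are nonsolvable and generate their direct product. By the Feit--Thompson theorem none of them has a normal $2$-complement, so $t\le\log_3d$ by Lemma \ref{products}. The normal subgroup $\bigcap_iC_G(N_i)$ contains no $N_i$ and is therefore trivial. Hence $G$ embeds in the product of the groups $P_i=G/C_G(N_i)$, and it suffices to prove that $\log|P_i|=O((\log d)^2)$.

The image of $N_i$ has trivial centralizer in $P_i$, so it is the unique minimal normal subgroup of $P_i$. It is not nilpotent, so some maximal subgroup does not contain it. That maximal subgroup has trivial core and index at most $d$. Thus $P_i$ is a primitive group of degree at most $d$.

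By Mar\'oti's theorem, only the case $A_m^r\le P_i\le S_m\wr S_r$ needs attention. Here $r\le\log_2d$. Moreover $P_i$ contains the direct product of $r\lfloor m/4\rfloor$ copies of $A_4$, which has no normal $2$-complement. By Lemma \ref{products},
$$mr\le4r\lfloor m/4\rfloor+3r\le7\log_2d,$$
and the required estimate follows from $|P_i|\le(mr)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $R$ be the solvable radical of $G$. We apply Proposition \ref{semisimple} to $G/R$ and Proposition \ref{solvable} to $R$. The abelian subgroup obtained is characteristic in $R$, hence normal in $G$. Each prime dividing $|G|$ is at most $d$, so enlarging $\varpi$ to the set of all these primes does not decrease the product.
\end{proof}

\begin{remark}
The classification of finite simple groups enters only through Mar\'oti's theorem. The trivial estimate $|P_i|\le d!$ is enough for Theorem \ref{main}.
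\end{remark}

\section{The main theorems}\label{sec:main}

We first transfer Theorem \ref{groups} to infinite extensions, then deduce Theorem \ref{main}, and finally turn to local degrees.

\subsection{Proof of Theorem \ref{sharp}(i)}

Let $K/k$ be a $d$-bounded Galois extension with group $G$, and put
$$C(d)=\exp\big(c(\log d)^3\big)\prod_{p\le d}(p-1)(d/p)^{12}.$$
For an open normal subgroup $N$ of $G$, let $X_N$ be the set of normal abelian subgroups of $G/N$ of index at most $C(d)$. These finite sets are nonempty by Theorem \ref{groups}, and taking images makes them an inverse system. An element of their inverse limit defines a closed normal abelian subgroup $A$ of $G$ of index at most $C(d)$. Its exponent divides $\Lambda(d)$ by Lemma \ref{basic}, and we take $F=K^A$.

By the prime number theorem,
$$\sum_{p\le d}\log p=d+O\Big(\frac d{\log d}\Big),\qquad
\sum_{p\le d}\log\frac dp=\int_2^d\frac{\pi(x)}x\,dx=O\Big(\frac d{\log d}\Big).$$
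Hence $\log C(d)\le d+O(d/\log d)$. \qed

\begin{remark}
The same method describes the abstract groups in which every subgroup is an intersection of subgroups of index at most some fixed $d$: they are the virtually abelian groups of finite exponent. Indeed, a finitely generated subgroup of such a group has only finitely many subgroups of index at most $d$, and so is finite. One then takes the inverse limit over the finite subgroups, with intersections as transition maps. The converse is proved as in Proposition \ref{easy}. The abelian case of this statement is due to Kozhukhov and Tsarev \cite{KT}, who phrase it in terms of group actions.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Let $k$ be any field. We have just shown that (1) implies (2). If (2) holds, we may replace $F$ by its Galois closure over $k$. Proposition \ref{easy} then applies, with the same $n$ and $b$, to the groups of all finite Galois subextensions, and gives (1).

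Now let $k$ be a number field and $G=\Gal(K/k)$. By \cite[Thm.~1.2]{Che}, the field $K$ has uniformly bounded local degrees if and only if $G$ has finite exponent. Hence (2) implies (3), because the dimension of an irreducible representation is at most the index of any abelian subgroup.

Assume (3), so that $G$ has finite exponent $b$. By a classical theorem of Burnside, an irreducible subgroup of $\mathrm{GL}_n(\mathbb{C})$ of exponent dividing $b$ has order at most $b^{n^3}$. So there is an integer $N$ bounding the orders of the images of all irreducible continuous complex representations of $G$. Let $E/k$ be a finite Galois subextension, and write $E$ as a direct sum of irreducible $k[\Gal(E/k)]$-modules. If $V$ is one of them, the irreducible constituents of $V\otimes_k\mathbb{C}$ are Galois conjugate and so have the same kernel. Thus $V$ is fixed pointwise by a subgroup of index at most $N$, and its elements have degree at most $N$ over $k$. This proves (4).

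Finally, suppose that $K$ is spanned by elements of degree at most $N$. Let $E/k$ be any finite subextension and $x\in E$. We can write $x=\sum_iy_i$, where $y_i$ lies in a Galois subextension $E_i/k$ of degree at most $N!$. Let $M/k$ be a finite Galois extension containing $E$ and the $E_i$. Averaging over $\Gal(M/E)$ gives $x=\sum_iy_i'$ with $y_i'\in E\cap E_i$. Hence $K/k$ is $N!$-bounded, and (4) implies (1). \qed

\begin{corollary}\label{cor}
Let $k$ be a number field.
\begin{enumerate}[(1)]
\item Every bounded Galois extension of $k$ has the Northcott property.
\item The compositum of two bounded Galois extensions of $k$ is bounded.
\item A Galois extension of $k$ which contains an infinite linearly disjoint family of nonabelian Galois extensions of $k$ is not bounded.
\end{enumerate}
\end{corollary}

\begin{proof}
An abelian extension of exponent $b$ of a number field $F$ is generated by extensions of $F$ of degree at most $b$, so it has the Northcott property by \cite[Thm.~1]{BZ}. This gives the first assertion. For the second, the class of profinite groups having an open abelian subgroup of finite exponent is stable under finite products and closed subgroups. For the third, an open subgroup of an infinite product of nonabelian profinite groups contains one of the factors, and so is not abelian.
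\end{proof}

For fields which only satisfy (a) or (b), the Northcott property is the question raised in \cite{BZ}; see \cite{Kala} for a recent account. We do not settle it here.

\subsection{Proof of Theorem \ref{sharp}(ii)}\label{sec:local}

A decomposition group of a finite $d$-bounded Galois extension of $\Q$ is $d$-bounded, by Lemma \ref{basic}. It therefore suffices to bound the order of a $d$-bounded group $D$ which is the Galois group of a finite extension of $\Q_p$.

The group $D$ is solvable. Let $W$ be its wild inertia subgroup, a normal $p$-subgroup, and let $T=D/W$. The inertia subgroup $I$ of $T$ is cyclic of order $e$ prime to $p$. The quotient $T/I$ is cyclic, of order $f$ say, and is generated by the class of an element $\sigma$ which acts on $I$ by raising to the $p$-th power. Both $e$ and $f$ divide $\Lambda(d)$, so
\begin{equation}\label{order}
|D|=|W|\,ef\le|W|\,\Lambda(d)\gcd(e,f).
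\end{equation}
If $p>d$, then $W=1$ and $|D|\le\Lambda(d)^2$, whatever the value of $d$.

From now on $p\le d$. Wild ramification may now occur, but we shall see that it is outweighed by a loss in the tame part.

\begin{lemma}\label{tame}
We have $\gcd(e,f)\le d^{\,2d^{2/3}}$.
\end{lemma}

\begin{proof}
Since $\gcd(e,f)$ divides $\Lambda(d)$, the primes $q\le d^{2/3}$ together contribute a factor at most $d^{\,d^{2/3}}$.

Let $q>d^{2/3}$ be a prime dividing $e$ and $f$, and let $r$ be the order of $p$ modulo $q$. Note that $q^2\nmid\Lambda(d)$. In $T/I^q$, the inverse image $V$ of the subgroup of order $q$ of $T/I$ is normal, of order $q^2$ and of exponent $q$. Hence $V\simeq\F_q^2$, and $\sigma$ acts on $V$ with eigenvalues $p$ and $1$. If $r>1$ these are distinct, and any line other than the two eigenlines has $r$ distinct images under the powers of $\sigma$. Lemma \ref{orbit} gives $r\le d/q<d^{1/3}$. The inequality $r<d^{1/3}$ also holds if $r=1$.

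The product of all such primes $q$ therefore divides $\prod_{1\le r<d^{1/3}}(p^r-1)$, which is at most $d^{\,d^{2/3}}$ because $p\le d$.
\end{proof}

\begin{lemma}\label{wild}
We have $|W|\le3^{d/3}\,d^{\,15+169\log_2d}$.
\end{lemma}

\begin{proof}
Let $\overline D$ be the quotient of $D$ by its largest normal subgroup of order prime to $p$. Then $W$ embeds in $\overline D$, and $\Fit(\overline D)$ is a $p$-group. By Proposition \ref{solvable}, $\overline D$ has a normal abelian $p$-subgroup $A$ of index at most $d^{12}$. We estimate $|A|$ by counting characters.

Let $s>1$ be a power of $p$. The characters of $A$ of order $s$ correspond to the surjective homomorphisms $\lambda:A\to\Z/s\Z$. Given $\lambda$, Lemma \ref{orbit} provides a subgroup $U$ with $U\cap A=\ker\lambda$ such that $Y=AU$ has index $m\le d/s$ in $\overline D$. The group $Y$ acts by conjugation on $A/\ker\lambda\simeq\Z/s\Z$ through a homomorphism $\chi:Y/A\to(\Z/s\Z)^*$. Let $X$ denote $\Z/s\Z$ with this action. The formula
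$$\gamma(au)=\lambda(a)\qquad(a\in A,\ u\in U)$$
gives a well defined map $\gamma:Y\to X$ extending $\lambda$. It is a $1$-cocycle, since $au\cdot a'u'=a(ua'u^{-1})\cdot uu'$. Thus $\lambda$ is determined by the triple $(Y,\chi,\gamma)$, and we count these triples.

The pair $(Y,\chi)$ is determined by the graph of $\chi$, which is a subgroup of $(\overline D/A)\times(\Z/s\Z)^*$. This group has order at most $d^{13}$, so each of its subgroups is generated by at most $13\log_2d$ elements. Hence there are at most $d^{\,169\log_2d}$ pairs.

Fix one of them. The fixed field $E$ of $Y$ has degree $m$ over $\Q_p$, and inflation embeds $Z^1(Y,X)$ in the group $Z^1(E,X)$ of continuous cocycles of the absolute Galois group of $E$. Tate's local Euler characteristic formula and local duality (see \cite[Thms.~7.3.1 and 7.2.6]{NSW}) give
$$|H^1(E,X)|=s^m\,|H^0(E,X)|\,|H^2(E,X)|,$$
$$|H^2(E,X)|=|H^0(E,\Hom(X,\mu_s))|\le s.$$
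There are $s/|H^0(E,X)|$ coboundaries. Since $s^{1/s}\le3^{1/3}$ for every positive integer $s$, we obtain
$$|Z^1(E,X)|\le s^{m+2}\le d^2s^{d/s}\le d^2\,3^{d/3}.$$

There are fewer than $d$ possible values of $s$. Counting the trivial character as well, we get $|A|\le3^{d/3}d^{\,3+169\log_2d}$, and the lemma follows from $|W|\le d^{12}|A|$.
\end{proof}

Inserting the two lemmas in (\ref{order}), we find
$$\frac1d\log\frac{|D|}{\Lambda(d)}\le\frac{\log3}3+\frac{(15+169\log_2d+2d^{2/3})\log d}{d}.$$
The last term is decreasing for $d\ge10^6$, and is less than $0.324$ at $d=10^6$. As $\log2-\frac13\log3>0.326$, we conclude that $|D|\le2^d\Lambda(d)$ for $d\ge10^6$. By Nair's inequality \cite{Nair} we have $2^d\le\Lambda(d)$ for $d\ge7$, and so $|D|\le\Lambda(d)^2$. \qed

\section{Explicit constructions}\label{sec:examples}

In this section we complete the proof of Theorem \ref{sharp} by exhibiting the extremal fields, and we discuss the Galois hypothesis. We write $\zeta_n$ for a primitive $n$-th root of unity.

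\subsection{Radical extensions: proof of (iii)}

\begin{proposition}\label{radical}
Let $n>1$ be a product of distinct primes not exceeding $d$, with $\gcd(n,\varphi(n))=1$. Let $K$ be the field generated by all $n$-th roots of all rational numbers. Then $K/\Q$ is an infinite $d$-bounded Galois extension, and every number field $F\subset K$ with $K/F$ abelian contains $\Q(\zeta_n)$.
\end{proposition}

\begin{proof}
By Kummer theory, $\mathcal A=\Gal(K/\Q(\zeta_n))$ embeds in $\Hom(\Q^*,\mu_n)$. An element $j$ of $\Gamma=\Gal(\Q(\zeta_n)/\Q)=(\Z/n\Z)^*$ acts on $\mathcal A$ by raising to the $j$-th power.

Let $F\subset K$ be a number field, and let $\ell$ be a prime unramified in $F(\zeta_n)$. Then $F(\zeta_n,\ell^{1/n})/F(\zeta_n)$ is cyclic of degree $n$. So $K/\Q$ is infinite, and $\Gal(K/F)$ contains an element of $\mathcal A$ of order $n$. The centralizer of this element in $\Gal(K/\Q)$ is $\mathcal A$. Hence, if $K/F$ is abelian, then $\Gal(K/F)\le\mathcal A$, that is, $\zeta_n\in F$.

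It remains to show that $G=\Gal(E/\Q)$ is $d$-bounded for each finite Galois subextension $E$ containing $\zeta_n$. The image $A$ of $\mathcal A$ in $G$ is an abelian Hall subgroup of squarefree exponent, all of whose subgroups are normal in $G$, and $G/A=\Gamma$. Let $H\le G$. By Hall's theorem, $H=(H\cap A)H_0$ with $H_0$ contained in a complement $C$ of $A$ in $G$. Therefore
$$H=HA\cap(H\cap A)C=HA\cap\bigcap_BBC,$$
where $B$ runs over the subgroups of prime index of $A$ containing $H\cap A$. Each $BC$ has index at most $d$ in $G$. Also $HA$ is an intersection of subgroups of index at most $d$, because $\Gamma$ is abelian of exponent dividing $\Lambda(d)$.
\end{proof}

We now choose $n$. Let $S$ be the set of primes $q$ with $d/\log d<q\le d$ such that no prime $q'\le d$ is congruent to $1$ modulo $q$, and let $n=\prod_{q\in S}q$. Then $\gcd(n,\varphi(n))=1$.

A prime $q$ in this interval is excluded from $S$ only if $mq+1$ is a prime not exceeding $d$ for some $m<\log d$. By the upper bound sieve (see \cite[Thm.~3.12]{HR}), the number of primes $q\le x$ with $mq+1$ prime is $O\big(\frac m{\varphi(m)}\frac x{(\log x)^2}\big)$, uniformly in $m$. Taking $x=d/m$, we see that the number of excluded primes is
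$$O\Big(\frac d{(\log d)^2}\sum_{m<\log d}\frac1{\varphi(m)}\Big)=O\Big(\frac{d\log\log d}{(\log d)^2}\Big).$$
The prime number theorem now gives
$$\log\varphi(n)=\sum_{q\in S}\log(q-1)=d+O\Big(\frac{d\log\log d}{\log d}\Big),$$
and Proposition \ref{radical} proves Theorem \ref{sharp}(iii). \qed

\subsection{Abelian extensions: proof of (iv)}

Write $\Lambda=\Lambda(d)$, and let $K$ be the maximal abelian extension of $\Q$ of exponent dividing $\Lambda$. It is infinite and $d$-bounded. Let $p\equiv1\pmod\Lambda$ be a prime.

Since $p$ is unramified in $\Q(\zeta_\Lambda)$, the group $\Gal(\Q(\zeta_\Lambda,p^{1/\Lambda})/\Q(\zeta_\Lambda))$ is cyclic of order $\Lambda$. By Chebotarev's theorem it is generated by a Frobenius element of some rational prime $\ell\nmid p\Lambda$. This means that $\ell\equiv1\pmod\Lambda$ and that $p$ generates $\F_\ell^*/(\F_\ell^*)^\Lambda$.

The field $K$ contains the subfields of degree $\Lambda$ of $\Q(\zeta_p)$ and of $\Q(\zeta_\ell)$. The prime $p$ is totally ramified in the first and inert in the second, so the local degree of $K$ at $p$ is at least $\Lambda^2$. As $p>d$, the opposite inequality was proved at the beginning of Section \ref{sec:local}. \qed

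\subsection{A non-Galois example}

Properties (a) and (b) pass from a field to its Galois closure. Property (c) does not, and the classification of Theorem \ref{main} is specific to Galois extensions.

\begin{proposition}
There is a $3$-bounded extension of $\Q$ which is not contained in any abelian extension of a number field.
\end{proposition}

\begin{proof}
By Hilbert's irreducibility theorem there is a linearly disjoint sequence of $S_3$-extensions of $\Q$. Choose a cubic subfield $K_i$ in each of them, and let $K$ be the compositum of the $K_i$.

The field $K_1\cdots K_m$ corresponds to the subgroup $H=\{\pm1\}^m$ of $S_3^m=\F_3^m\rtimes H$. A subgroup containing $H$ has the form $B\rtimes H$, with $B$ a submodule of $\F_3^m$. Since $H$ acts on the coordinate lines through distinct characters, $B$ is a sum of coordinate lines. Hence every number field in $K$ is a compositum of some of the $K_i$, and $K$ is $3$-bounded.

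On the other hand, the Galois closure of $K$ has group $\prod_{i\ge1}S_3$, which has no open abelian subgroup.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} E. Bombieri, U. Zannier, \textit{A note on heights in certain infinite extensions of $\mathbb{Q}$}. Rend. Mat. Acc. Lincei 12, 2001, pp. 5--14.

\bibitem{Che} S. Checcoli, \textit{Fields of algebraic numbers with bounded local degrees and their properties}. Trans. Amer. Math. Soc. 365, 2013, pp. 2223--2240; arXiv:1012.0984.

\bibitem{CZ} S. Checcoli, U. Zannier, \textit{On fields of algebraic numbers with bounded local degrees}. C. R. Math. Acad. Sci. Paris 349, 2011, pp. 11--14.

\bibitem{DH} K. Doerk, T. Hawkes, \textit{Finite Soluble Groups}. De Gruyter, Berlin, 1992.

\bibitem{GG} I. Gal, R. Grizzard, \textit{On the compositum of all degree $d$ extensions of a number field}. J. Th\'eor. Nombres Bordeaux 26, 2014, pp. 655--672; arXiv:1210.4217.

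\bibitem{HR} H. Halberstam, H.-E. Richert, \textit{Sieve Methods}. Academic Press, London, 1974.

\bibitem{IsC} I. M. Isaacs, \textit{Character Theory of Finite Groups}. Academic Press, New York, 1976.

\bibitem{IsF} I. M. Isaacs, \textit{Finite Group Theory}. Graduate Studies in Mathematics 92, Amer. Math. Soc., 2008.

\bibitem{Kala} S. Kala, \textit{On the Northcott property for infinite nonabelian extensions}. Preprint, arXiv:2612.42887.

\bibitem{KT} I. B. Kozhukhov, A. V. Tsarev, \textit{Abelian groups with finitely approximated acts}. J. Math. Sci. (N.Y.) 259, 2021, pp. 438--443.

\bibitem{Mar} A. Mar\'oti, \textit{On the orders of primitive groups}. J. Algebra 258, 2002, pp. 631--640.

\bibitem{Nair} M. Nair, \textit{On Chebyshev-type inequalities for primes}. Amer. Math. Monthly 89, 1982, pp. 126--129.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \textit{Cohomology of Number Fields}. Second Ed., Springer, Berlin, 2008.

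\bibitem{Ser} \'A. Seress, \textit{The minimal base size of primitive solvable permutation groups}. J. London Math. Soc. (2) 53, 1996, pp. 243--255.

\end{thebibliography}

\end{document}
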